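\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title[Group suppression]{Ergodicity of a peer-to-peer network with group suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peers exchange the $k$ pieces of a file and leave as soon as they own all of them. Under group suppression, the largest group of identical peers serves only those who hold more pieces than its members do. Bilgen and Wagner proved that this makes the network ergodic at every arrival rate when $k=2$, and conjectured the same for all $k$. We prove the conjecture, with an exponential rate of convergence. The network remains ergodic when the seed serves peers at random and refusals are decided from two sampled peers, but a less reliable refusal rule can make it transient.
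\end{abstract}

\maketitle

\section{Introduction}

We ask whether a simple refusal rule can keep the population of a file-sharing network from growing forever. A file is cut into $k\ge2$ pieces, and a permanent \emph{seed} owns all of them. Peers arrive with nothing, collect pieces from the seed and from each other, and leave at the moment they complete the file.

The \emph{type} of a peer is the set $C\subsetneq[k]=\{1,\dots,k\}$ of its pieces. The state $x=(x_C)$ lists the number of peers of each type. We write $N=\sum_Cx_C$ and $y_C=x_C/N$. Following Hajek and Zhu \cite{HZ}, and measuring time in units of the mean time between two contacts of a peer, we let
\begin{equation}\label{model}
\begin{array}{ll}
\text{a peer of type $\emptyset$ arrive}&\text{at rate }\lambda>0,\\
\text{the seed give some peer a uniformly chosen piece that it lacks}&\text{at rate }U>0,\\
\text{a given peer contact a given other peer}&\text{at rate }1/N.
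\end{array}
\end{equation}
Suppose that a peer of type $C$ contacts a peer of type $S$, with $C\not\subset S$. If $|S|>|C|$, it uploads one piece of $C\setminus S$. If $|S|\le|C|$, it does so with probability $p_C(x)$ and refuses otherwise. The law of the uploaded piece may depend on $x$, $C$ and $S$, and is called the \emph{piece selection}. The seed is \emph{attentive} if it chooses uniformly among the peers with fewest pieces, and \emph{blind} if it chooses uniformly among all peers.

Two observations guide the paper. (i) Every peer needs $k$ uploads, so ergodicity is a matter of keeping the upload rate above $k\lambda$. (ii) Peers of the same type have nothing to exchange, so this rate can be small in a large population if most peers form a single \emph{pile}. Without refusals, such a pile does form: the peers accumulate in a type that lacks one piece, and with a blind seed the process is transient for $\lambda>U$, whatever the piece selection \cite{HZ}.

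Call $C$ the \emph{largest club} if $x_C>x_S$ for all $S\ne C$. The \emph{group suppression} protocol of Bilgen and Wagner \cite{BW} uses an attentive seed, uniform piece selection, and
\begin{equation}\label{GS}
p_C(x)=\1(C\text{ is not the largest club}).
\end{equation}
They proved that it is ergodic for all $\lambda$ and $U$ when $k=2$. For general $k$ they gave numerical evidence and left ergodicity as a conjecture; see also the discussions in \cite{RBPS,KMS}.

We work with a class of rules that contains \eqref{GS}. For $q\in\{1,2\}$, we say that $p$ is a \emph{suppression rule of order $q$} if there is $\kappa\in(0,1]$ such that, for all $x\neq0$ and all $C$,
\begin{equation}\label{rule}
p_C\ge\kappa\ \text{ unless $C$ is the largest club},\qquad
1-\frac{y_C}{\kappa}\le p_C\le\frac{(1-y_C)^q}{\kappa}.
\end{equation}
A rule of order $2$ is also of order $1$. The largest club has $y_C\ge2^{-k}$, and any other type has $y_C\le1/2$, so \eqref{GS} has order $2$ with $\kappa=2^{-k}$.

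\begin{theorem}\label{thm1}
Let $k\ge2$ and $\lambda,U>0$. With an attentive seed, any suppression rule of order $1$ and any piece selection, the process \eqref{model} is exponentially ergodic. That is, it has a unique stationary law $\pi$, and there are $C,\gamma>0$ such that
\[
\|P_x(X_t\in\cdot)-\pi\|_{TV}\le Ce^{CN(x)-\gamma t}\qquad\text{for all $x$ and $t\ge0$}.
\]
Moreover, $N$ has an exponential moment under $\pi$.
\end{theorem}

Theorem~\ref{thm1} proves the conjecture of Bilgen and Wagner. The protocol needs global information, both to find the largest club and to direct the seed. Our second result removes this need.

\begin{theorem}\label{thm2}
Let $k\ge2$ and $\lambda,U>0$. With a blind seed, any suppression rule of order $2$ and uniform piece selection, the process \eqref{model} is positive recurrent.
\end{theorem}

This applies to \eqref{GS}. It also applies to $p_C=(1-y_C)^2$, under which the uploader samples two peers and refuses if \emph{at least one} of them has its own type. If it samples $r$ peers and refuses only when \emph{all} of them have its type, then $p_C=1-y_C^r$. This rule has order $1$, and it shows that the order in Theorem~\ref{thm2} cannot be lowered.

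\begin{theorem}\label{thm3}
Let $k\ge2$, $r\ge12k$ and $p_C=1-y_C^r$. There is $c_*=c_*(k,r)$ such that, with a blind seed and any piece selection, the process \eqref{model} is transient for $\lambda>c_*U$.
\end{theorem}

Other remedies for the instability are known. One can ask peers to stay for a while after completion \cite{ZH}, or forbid transfers according to the frequencies of individual pieces \cite{NRE,OAN,RBPS,KMS}. Several protocols of the second kind are known to be ergodic for all $k$. Group suppression acts on whole types instead, and for $k\ge3$ the peers outside the club go on exchanging the common pieces. They can then form a second pile, or help the owners of a rare piece to finish and leave.

Our starting point is an idea of Andreis, Asselah and Dai Pra \cite{AAD}, who study random walks that interact only when they occupy different sites. Their Lyapunov function is a product of two exponentials. The drift of the first is controlled by the number of pairs of particles in different states. The second takes over when a tall pile makes this number small. We use this scheme with types in place of sites. In \cite{AAD} a pile spreads by itself, whereas here it is eroded by the few owners of a rare piece, so the second factor has to be built differently. Lyapunov terms that reward copies of a rare piece also appear in \cite{OAN}, and the comparison of its owners with a branching process goes back to \cite{HZ}. We do not determine how the stationary population grows with $\lambda$, and we do not treat the decentralized implementation simulated in \cite{BW}.

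Section~\ref{sec2} gives the generator and the basic estimates on piles. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} contain the proofs of the three theorems.

\section{The model and the effect of piles}\label{sec2}

We write $S+i$ for $S\cup\{i\}$, and we set $u=U/k$. The probability that a contact from type $C$ to type $S$ produces an upload is
\[
a(C,S)=\1(C\not\subset S)\big[\1(|S|>|C|)+p_C\1(|S|\le|C|)\big].
\]
Let $\varpi_i(C,S)$ be the probability that piece $i$ is then selected, and let $\varsigma_S$ be the probability that the seed chooses a given peer of type $S$. With unit vectors $e_S$ and the convention $e_{[k]}=0$, the generator is
\begin{multline*}
\cL f(x)=\lambda\big(f(x+e_\emptyset)-f(x)\big)\\
+\sum_S\sum_{i\notin S}x_S\Big[\frac{U\varsigma_S}{k-|S|}+\sum_Cy_Ca(C,S)\varpi_i(C,S)\Big]\big(f(x-e_S+e_{S+i})-f(x)\big).
\end{multline*}
Each peer receives pieces at rate at most $1+U$, so there is no explosion. The seed alone can empty the network from any state. With a blind seed the chain is irreducible.

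For $N\ge1$, the total upload rate is
\[
R(x)=U+\frac1N\sum_{C,S}x_Cx_S\,a(C,S),
\]
and we set $R(0)=0$. The remaining \emph{work} $W(x)=\sum_C(k-|C|)x_C$ satisfies
\begin{equation}\label{LW}
\cL W=k\lambda-R.
\end{equation}

For a piece $j$, let $n_j=\sum_{C\ni j}x_C$ be the number of its \emph{owners}. We call $j$ \emph{scarce} if $n_j<2^{-k}N$. In that case no type containing $j$ is the largest club. We also put
\[
A_j=[k]\setminus\{j\},\qquad \cB_j=\{B:B\subsetneq A_j\},\qquad\delta_j=1-y_{A_j}.
\]

\begin{lemma}\label{piles}
For any suppression rule of order $1$ and any $x\ne0$, the following hold.
\begin{itemize}
\item[(a)] $R\ge\kappa2^{-k}\min_jn_j$. If $j$ is scarce, then $R\ge\kappa n_j/2$.
\item[(b)] If $B\in\cB_j$ and $x_B\ge1$, a peer of type $B+j$ receives pieces from other peers at rate at most $R/(\kappa x_B)$.
\item[(c)] For each $j$, every peer receives pieces from other peers at rate at most $2\delta_j/\kappa$.
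\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a type $A$ with maximal $x_A$, and a piece $i\notin A$. No owner of $i$ is in the largest club, so $R\ge\kappa n_iy_A\ge\kappa2^{-k}n_i$. If $j$ is scarce, then $R\ge\kappa n_j(N-n_j)/N\ge\kappa n_j/2$.

(b) Let $D\not\subset B+j$. If $|D|>|B|$, then $a(D,B+j)=p_D=a(D,B)$. If $|D|\le|B|$, then neither of $B,D$ contains the other, and at least one of them is not the largest club. Hence $a(D,B)+a(B,D)\ge\kappa$. In both cases
\[
\kappa\,a(D,B+j)\le a(D,B)+a(B,D).
\]
Multiplying by $x_By_D$ and summing over such $D$ gives at most $R$ on the right.

(c) No peer has more pieces than $A_j$. The rate is therefore at most $\delta_j+p_{A_j}\le2\delta_j/\kappa$.
\end{proof}

Part (b) says that a large pile at $B$ protects the peers of type $B+j$: they can be served quickly only if the total upload rate is large.

\section{Exponential ergodicity with an attentive seed:\\ proof of Theorem~\ref{thm1}}\label{sec3}

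Our Lyapunov function has the form $e^{\alpha W}e^{-\alpha\beta G}$, with $G$ bounded. By \eqref{LW} and Lemma~\ref{piles}(a), the first factor decreases unless some piece $j$ has few owners. In that case we need $G$ to increase. If almost all peers have type $A_j$, owners are seldom served, by part (c), and we reward their number. Otherwise there is a pile at some $B\in\cB_j$, and we reward the owners of type $B+j$. Giving them the weight $y_B$ cancels the denominator in part (b). Two indicator functions account for the steps that create these owners.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let
\[
J=\1(x_\emptyset\ge1),\qquad K_j=\1(x_{\{j\}}\ge1),\qquad\Gamma_j=\sum_{B\in\cB_j}y_B^2,
\]
and put
\[
\theta=\frac{u}{2(1+U)},\qquad c=\min\Big(\frac u2,\theta\lambda\Big),\qquad c'=\frac{\kappa c}{1+2U}.
\]
We choose four more constants, in this order:
\[
\beta=\frac{2(k\lambda+1)}{c},\quad
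M=\Big\lceil\frac{16k\beta u}{\kappa}\Big\rceil,\quad
\Lambda=\frac{2^{k+1}M^2}{\kappa^2cc'},\quad
M'=\Big\lceil\frac{16k\beta\Lambda}{\kappa}\Big\rceil.
\]
Define
\[
F_j=(n_j\wedge M)+\theta J,\qquad
H_j=\sum_{B\in\cB_j}y_B\,(x_{B+j}\wedge M')+\frac{\kappa\Gamma_j}{1+2U}(K_j+\theta J).
\]
Fix a Lipschitz function $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,2^{-k-1}]$ and to $0$ on $[2^{-k},1]$. With $\chi_j=\chi(n_j/N)$, set
\[
G=\sum_{j=1}^k\chi_j\,(F_j+\Lambda H_j),\qquad V=W-\beta G,
\]
and $G(0)=0$.

Below, $N\ge2$, and the constants in $O(\cdot)$ do not depend on $x$. A jump changes $y$ by $O(1/N)$, and the total jump rate is $\lambda+R=O(R)$. So if $\varphi$ is a Lipschitz function of $y$ and $g$ is bounded, then
\begin{equation}\label{product}
\cL(\varphi g)=\varphi\,\cL g+O(R/N).
\end{equation}

\emph{Step 1: the indicators.} An arrival sets $J$ to $1$. When $J=1$, the seed creates a peer of type $\{j\}$ at rate $u$. Each indicator falls from $1$ to $0$ at rate at most $1+U$. Thus
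\[
\cL J\ge\lambda(1-J)-(1+U)J,\qquad\cL K_j\ge uJ(1-K_j)-(1+U)K_j,
\]
and consequently
\begin{equation}\label{indic}
\theta\,\cL J\ge c-uJ,\qquad\cL(K_j+\theta J)\ge c-(1+2U)K_j.
\end{equation}

\emph{Step 2: the drift of $F_j$.} The number $n_j$ increases at rate at least $uJ$. It decreases only when an owner with $k-1$ pieces is served. The seed chooses such a peer only when all peers have $k-1$ pieces, and then with probability $1/N$. By Lemma~\ref{piles}(c),
\[
\cL(n_j\wedge M)\ge uJ\,\1(n_j<M)-M\Big(\frac{2\delta_j}{\kappa}+\frac UN\Big)\1(n_j\le M).
\]
The Cauchy--Schwarz inequality gives $\delta_j=n_j/N+\sum_{B\in\cB_j}y_B\le n_j/N+2^{k/2}\sqrt{\Gamma_j}$. With \eqref{indic} we get
\begin{equation}\label{LF}
\cL F_j\ge c-u\,\1(n_j\ge M)-\frac{2^{k/2+1}M}{\kappa}\sqrt{\Gamma_j}-O(1/N).
\end{equation}

\emph{Step 3: the drift of $H_j$ for scarce $j$.} Let $B\in\cB_j$ with $x_B\ge1$. A peer of type $\{j\}$ is not in the largest club, and it has only one piece to offer. Hence $x_{B+j}$ increases at rate at least $\kappa y_BK_j$, whatever the piece selection. The seed does not choose peers of type $B+j$, since those of type $B$ have fewer pieces. By Lemma~\ref{piles}(b),
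\[
y_B\,\cL(x_{B+j}\wedge M')\ge\kappa y_B^2K_j\,\1(n_j<M')-\frac{M'R}{\kappa N}.
\]
This also holds when $x_B=0$. Summing over $B$, and using \eqref{product}, \eqref{indic} and $\kappa\Gamma_j\le1$, we obtain
\begin{equation}\label{LH}
\cL H_j\ge c'\Gamma_j-\1(n_j\ge M')-O(R/N).
\end{equation}

\emph{Step 4: the drift of $V$.} The constant $\Lambda$ was chosen so that
\[
\Lambda c's^2-\frac{2^{k/2+1}M}{\kappa}s\ge-\frac c2\qquad\text{for all real }s.
\]
If $j$ is scarce, Lemma~\ref{piles}(a) gives $\1(n_j\ge L)\le2R/(\kappa L)$ for every $L>0$. So \eqref{LF} and \eqref{LH} imply, for scarce $j$,
\[
\beta\,\cL(F_j+\Lambda H_j)\ge\frac{\beta c}2-\frac{2\beta R}{\kappa}\Big(\frac uM+\frac\Lambda{M'}\Big)-O(R/N)
\ge k\lambda+1-\frac R{4k}-O(R/N).
\]
Now $\chi_j>0$ only if $j$ is scarce. By \eqref{LW} and \eqref{product}, for $N$ large,
\[
\cL V\le k\lambda-\frac R2-(k\lambda+1)\sum_j\chi_j.
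\]
If $\chi_j=1$ for some $j$, the right side is at most $-1-R/2$. Otherwise $\min_jn_j>2^{-k-1}N$, and Lemma~\ref{piles}(a) gives $R\ge4(k\lambda+1)$ for $N$ large. In both cases
\begin{equation}\label{LV}
\cL V\le-1-R/4\qquad\text{outside a finite set.}
\end{equation}

\emph{Step 5: conclusion.} Since $G$ is bounded, the jumps of $V$ are bounded by some $\Delta$. Choose $\alpha>0$ with $\alpha\Delta\le1$ and $\alpha\Delta^2\le\min(1/(2\lambda),1/8)$. Outside a finite set, \eqref{LV} gives
\[
\cL e^{\alpha V}\le\alpha e^{\alpha V}\big(\cL V+\alpha\Delta^2(\lambda+R)\big)\le-\frac\alpha2e^{\alpha V}.
\]
We apply the criterion of Meyn and Tweedie \cite[Theorem~6.1]{MT} in the following form. Suppose that a non-explosive countable chain has a state accessible from everywhere, and that $\Phi\ge1$ has finite sublevel sets and satisfies $\cL\Phi\le-\gamma_0\Phi+b$ with $\gamma_0>0$. Then there is a unique stationary law $\pi$, we have $\pi(\Phi)<\infty$, and $\|P_x(X_t\in\cdot)-\pi\|_{TV}\le C\Phi(x)e^{-\gamma t}$ for some $C,\gamma>0$. A multiple of $e^{\alpha V}$ serves as $\Phi$, and $N\le W\le kN$.
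\end{proof}

\section{Ergodicity with a blind seed:\\ proof of Theorem~\ref{thm2}}\label{sec4}

A blind seed spends almost all its uploads on the pile. In the hardest case the pile is at $A_j$, and only about $\sqrt N$ peers lie outside it. The seed then creates new owners of $j$ at a rate of order $N^{-1/2}$, and each stays for a time of order $\sqrt N$. This alone gives a bounded number of owners, which is not enough when $\lambda$ is large. We must show that the owners also reproduce fast enough among the peers outside the pile. We first do this for the limiting equations.

\subsection{Invasion by a rare piece}
Let $A$ be a set of $m=k-1$ pieces. For a nonnegative row vector $z=(z_S)_{S\subsetneq A}$, let $Q(z)$ be the generator of the chain on proper subsets of $A$ that jumps from $S$ to $S+i$, for $i\in A\setminus S$, at rate
\[
q_i(S,z)=\sum_{C\subsetneq A,\ C\ni i}\frac{z_C}{|C\setminus S|},
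\]
and is killed on reaching $A$. Consider the equations
\begin{align}
\dot z&=zQ(z)+\lambda e_\emptyset,\label{odez}\\
\dot g_S&=(gQ(z))_S+z_S\Big(\frac U{k-|S|}+\sum_{C\subsetneq A}\frac{g_C}{1+|C\setminus S|}\Big).\label{odeg}
\end{align}
Nonnegative initial data give a unique global nonnegative solution. Here $z$ will describe the peers outside the pile, and $g$ the mean numbers of owners of the missing piece.

\begin{proposition}\label{invasion}
For all nonnegative initial data, $\displaystyle\sup_{T\ge1}\frac1T\int_0^T\sum_Sg_S(t)\,dt=\infty$.
\end{proposition}

\begin{proof}
Put
\[
Y=\sum_Sz_S,\qquad Y_+=Y-z_\emptyset,\qquad\tau(t)=\int_0^tY_+(s)\,ds,\qquad f=u+\sum_C\frac{g_C}{1+|C|}.
\]
Suppose that the claim fails. Then $\int_0^Tf\le C_0T$ for some $C_0$ and all $T\ge1$.

Let $P_{b,S}$ be the law of the chain with generator $Q(z(t))$, started from $S$ at time $b$. Let $\ell_t$ be its cardinality, with $\ell_t=m$ after killing. Its total jump rate is at most $Y_+(t)$. Let $\nu$ be the measure on pairs $(b,S)$ that has mass $z_S(0)$ at $(0,S)$, and density $\lambda\,db$ on $\{(b,\emptyset):b>0\}$. By \eqref{odez}, $z(t)$ is the integral over $b\le t$, against $\nu$, of the law at time $t$ of the killed chain. In particular,
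\begin{equation}\label{Yplus}
Y_+(t)=\int_{b\le t}P_{b,S}(1\le\ell_t<m)\,d\nu.
\end{equation}
By \eqref{odeg} we have $\dot g\ge gQ(z)+fz$. Variation of constants and Fubini's theorem give
\begin{equation}\label{renewal}
f(t)\ge u+\int_{b\le t}\Big(\int_b^tf(s)\,ds\Big)E_{b,S}\Big[\frac{\1(\ell_t<m)}{1+\ell_t}\Big]d\nu.
\end{equation}

\emph{Step 1: bounds on $Y$ and $\tau$.} Since $f\ge u$, \eqref{renewal} implies $f\ge(u/m)D$, where
\[
D(t)=\lambda\int_0^t(t-b)P_{b,\emptyset}(\ell_t<m)\,db.
\]
So $\int_0^TD\le C_1T$ for $T\ge1$. We have $\lambda\int_0^tP_{b,\emptyset}(\ell_t<m)\,db\ge Y(t)-Y(0)$, and the integrand is at most $1$. Therefore
\[
D(t)\ge\frac{(Y(t)-Y(0))_+^2}{2\lambda}.
\]
Also $\dot Y\le\lambda$. If $Y(t)-Y(0)=v>0$, then $Y-Y(0)\ge v/2$ on $[t-v/(2\lambda),t]\subset[0,t]$, and so $\int_0^tD\ge v^3/(16\lambda^2)$. It follows that
\begin{equation}\label{maxY}
\max_{[0,T]}Y\le C_2T^{1/3}\qquad(T\ge1).
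\end{equation}

Next, the chain started at time $b$ makes no jump before $t$ with probability at least $e^{-(\tau(t)-\tau(b))}$. Fix $L\ge1$ with $\lambda L^2/2\ge2eC_1$. For $t\ge L$ we get $D(t)\ge2eC_1e^{-(\tau(t)-\tau(t-L))}$. Since $\int_L^T(\tau(t)-\tau(t-L))\,dt\le L\tau(T)$, Jensen's inequality gives, for $T\ge2L$,
\[
C_1T\ge2eC_1(T-L)\exp\Big(-\frac{L\tau(T)}{T-L}\Big).
\]
Hence
\begin{equation}\label{clock}
\tau(T)\ge\frac T{2L}\qquad(T\ge2L).
\end{equation}
In particular $Y_+$ is not identically zero. As $|\dot Y_+|\le YY_+$, it never vanishes.

\emph{Step 2: a Poisson comparison.} Write $\vartheta=\tau(t)-\tau(b)$. We claim that if $\vartheta\ge m$ or $S=\emptyset$, then
\begin{equation}\label{poisson}
(\vartheta\wedge m)\,E_{b,S}\Big[\frac{\1(\ell_t<m)}{1+\ell_t}\Big]\ge P_{b,S}(1\le\ell_t<m).
\end{equation}
For $\vartheta\ge m$ this holds because $1+\ell_t\le m$ before killing. Let $\vartheta<m$ and $S=\emptyset$. The function $\psi(l)=\vartheta/(1+l)-\1(l\ge1)$ is nonincreasing, and $\psi(m)<0$. Moreover $\ell_t$ is stochastically smaller than a Poisson variable $\Pi$ of mean $\vartheta$. The difference between the two sides of \eqref{poisson} is thus
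\[
E_{b,\emptyset}[\psi(\ell_t);\ell_t<m]\ge E_{b,\emptyset}\psi(\ell_t)\ge E\psi(\Pi)=0,
\]
because $E[\vartheta/(1+\Pi)]=1-e^{-\vartheta}=P(\Pi\ge1)$.

\emph{Step 3: growth of $f/Y_+$.} Define $t_i$ by $\tau(t_i)=im$, and let $\rho_i=\min_{[t_i,t_{i+1}]}f/Y_+$. Take $i\ge1$ and $t\in[t_i,t_{i+1}]$. For every $b\le t$,
\[
\int_b^tf\ge(\rho_{i-1}\wedge\rho_i)\,\big((\tau(t)-\tau(b))\wedge m\big).
\]
Since $\tau(t)\ge m$, inequality \eqref{poisson} applies to $\nu$-almost every $(b,S)$ with $b\le t$. So \eqref{renewal} and \eqref{Yplus} give
\[
f(t)\ge u+(\rho_{i-1}\wedge\rho_i)Y_+(t).
\]
Choose $t$ where the minimum $\rho_i$ is attained. We find $\rho_i>\rho_{i-1}\wedge\rho_i$, and therefore $\rho_i\ge\rho_{i-1}+u/Y_+(t)$. By \eqref{maxY}, $\rho_i\ge iu/(C_2T^{1/3})$ whenever $t_{i+1}\le T$. By \eqref{clock}, this covers all $i<\lfloor T/(2Lm)\rfloor$. As $\int_{t_i}^{t_{i+1}}f\ge m\rho_i$, summing over $i$ gives $\int_0^Tf\ge c_0T^{5/3}$ for large $T$, with $c_0>0$. This contradicts the assumed linear bound.
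\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $\cU_t$ be the number of uploads up to time $t$, so that $E_x\cU_t=E_x\int_0^tR(X_s)\,ds$. Put $w=k\lambda+1$. Call $x$ \emph{good} if $E_x\cU_t\ge wt$ for some $t=t(x)\ge1$. For such $x$,
\[
E_xW(X_{t(x)})\le W(x)-t(x).
\]
It suffices to show that all but finitely many states are good; this is the state-dependent form of Foster's criterion, see \cite[Chapter~8]{Rob}. Indeed, let $s_0=0$ and $s_{i+1}=s_i+t(X_{s_i})$. Then $W(X_{s_i})+s_i$ is a nonnegative supermartingale until $X_{s_i}$ is not good. So the set of states that are not good is reached in mean time at most $W(x)$. If it is finite, positive recurrence follows from irreducibility and $E_xW(X_1)<\infty$.

Suppose instead that there is a sequence of initial states, of sizes $n\to\infty$, such that
\begin{equation}\label{bad}
E\,\cU_t<wt\qquad\text{for all }t\ge1.
\end{equation}
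We pass to subsequences without changing notation. Let $\sigma_l$ be the time of the $l$-th jump. By \eqref{bad},
\begin{equation}\label{jumps}
P(\sigma_l\le t)\le(\lambda+w)t/l\qquad(t\ge1).
\end{equation}

\emph{Step 1: some piece has boundedly many owners.} We may assume that the same piece $j$ minimizes $n_j(X_0)$ along the sequence. With probability at least $1/2$ we have $\cU_1\le2w$, and then $\min_in_i\ge n_j(X_0)-2w$ throughout $[0,1]$. Lemma~\ref{piles}(a) and \eqref{bad} give
\[
w\ge\kappa2^{-k-1}\big(n_j(X_0)-2w\big),
\]
so $n_j(X_0)$ is bounded. For $n$ large and $l\le2^{-k-2}n$, the piece $j$ is therefore scarce before $\sigma_l$. With $w'=2w/\kappa$, Lemma~\ref{piles}(a) gives
\begin{equation}\label{owners}
E\int_0^{t\wedge\sigma_l}n_j(X_s)\,ds\le w't\qquad(t\ge1).
\end{equation}

\emph{Step 2: there is no second pile.} Suppose that some $B\in\cB_j$ has initial count $b$ with $b/\sqrt n\to\infty$. Fix $T\ge1$, and set
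\[
t=Tn/b,\qquad\sigma=\sigma_{\lfloor2^{-k-2}b\rfloor},\qquad M=\lceil4w'\rceil,\qquad Z=x_{B+j}\wedge M.
\]
Since $t/b\to0$, \eqref{jumps} gives $P(\sigma\le t)\to0$. Before $\sigma$ we have $x_B\ge b/2$ and $n/2\le N\le2n$. The seed turns a peer of type $B$ into one of type $B+j$ at rate at least $uy_B$. So by Lemma~\ref{piles}(b), before $\sigma$,\[
\cL Z\ge\frac{ub}{4n}\,\1(Z<M)-M\Big(\frac{2R}{\kappa b}+\frac{2U}n\Big).
\]
By \eqref{owners}, the mean time spent in $\{Z=M\}$ before $t\wedge\sigma$ is at most $t/4$. The mean time spent in $\{Z<M\}$ is then at least $t/2$ for $n$ large. Dynkin's formula and \eqref{bad} yield
\[
M\ge\frac{ub}{4n}\cdot\frac t2-M\Big(\frac{2wt}{\kappa b}+\frac{2Ut}n\Big)=\frac{uT}8-o(1).
\]
This is false if $T>8M/u$.

\emph{Step 3: the scaling limit.} Write $A=A_j$, and call a peer \emph{young} if its type is in $\cB_j$. Define, for $S\subsetneq A$,
\[
z^n_S(s)=n^{-1/2}X_S(s\sqrt n),\qquad h^n_S(s)=X_{S+j}(s\sqrt n).
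\]
By Steps 1 and 2, we may assume that $z^n(0)$ converges and that $h^n(0)$ does not depend on $n$. Fix $T\ge1$ and let $\sigma=\sigma_{\lfloor n^{3/5}\rfloor}$. By \eqref{jumps}, $P(\sigma\le T\sqrt n)\to0$. Before $\sigma$ we have $N=n(1+o(1))$, and at most $2n^{3/5}$ peers have a type other than $A$. Since the rule has order $2$, \eqref{rule} gives
\begin{equation}\label{leak}
p_A=O(n^{-4/5}),\qquad p_C=1-O(n^{-2/5})\quad\text{for }C\ne A.
\end{equation}

Consider the uploads to young peers before $\sigma\wedge T\sqrt n$. The mean number that come from the pile at $A$ is $O(n^{3/10})$, by \eqref{leak}. The mean number that come from the seed is $O(n^{1/10})$. The same bound holds for those that come from owners of $j$, by \eqref{owners}. All three are $o(\sqrt n)$.

The other jumps of $z^n$ are arrivals and uploads between young peers. Their rates give the vector field \eqref{odez}, with each upload term multiplied by $1+o(1)$. The number of young peers increases only through arrivals, so $z^n$ stays in a fixed bounded set with probability tending to one. On that set the vector field is Lipschitz, and the martingale part of $z^n$ has variance $O(n^{-1/2})$. By Gronwall's lemma, $z^n$ converges in probability, uniformly on $[0,T]$, to a solution $z$ of \eqref{odez}.

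We turn to $h^n$. A peer of type $A$ that receives $j$ leaves at once, so new owners come only from young peers. While $h^n$ stays in a given finite set, its jump rates converge in probability, uniformly on $[0,T]$, to the following ones:
\[
\begin{array}{lll}
h\to h+e_S&\text{at rate}&\displaystyle z_S(s)\Big(\frac U{k-|S|}+\sum_C\frac{h_C}{1+|C\setminus S|}\Big),\\[10pt]
h\to h-e_C+e_{C+i}&\text{at rate}&h_C\,q_i(C,z(s)),
\end{array}
\]
where now $e_A=0$. Indeed, in rescaled time an owner is served by the pile at rate at most $\sqrt n\,p_A\to0$, and by the seed or another owner at rate $O(n^{-1/2})$.

These rates define a branching process with immigration, $h(s)$, which does not explode. Its mean $g$ solves \eqref{odeg}. Couple $h^n$ and $h$ so that they make the same jump at the smaller of the two rates. Stopping when they leave a large finite set shows that they agree on $[0,T]$ with probability tending to one. By \eqref{owners}, applied with $t=T\sqrt n$, and Fatou's lemma,
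\[
\int_0^T\sum_Sg_S(s)\,ds\le w'T.
\]
The initial data of $z$ and $g$ do not depend on $T$. This contradicts Proposition~\ref{invasion}, and the proof is complete.\qed

\section{Transience for a rule of order one:\\ proof of Theorem~\ref{thm3}}\label{sec5}

With $p_C=1-y_C^r$, the pile serves each outside peer about $r$ times as fast as the other outside peers do. Owners of the rare piece then leave before they can reproduce. We show that this situation persists while the population grows geometrically.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $j$, and put $A=A_j$, $m=k-1$, $\delta=\delta_j$ and $Y=N-x_A=\delta N$. Define
\[
W_1=\sum_{C\ne A}|A\setminus C|\,x_C,\qquad W_2=\sum_{C\ni j}|A\setminus C|\,x_C.
\]
Then $Y\le W_1\le mY$ and $n_j\le W_2\le mn_j$. If $\delta\le1/(2r)$, a peer outside the pile is served by the pile at rate $(1-\delta)(1-(1-\delta)^r)\in[r\delta/2,r\delta]$. It is served by the other peers at rate at most $\delta$, and by the seed at rate $U/N$. Hence:
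\begin{itemize}
\item[i)] $W_1$ increases by $m$ at rate $\lambda$, and decreases by $1$ at a rate between $rY^2/(2N)$ and $(r+1)Y^2/N+U\delta$;
\item[ii)] $W_2$ increases by at most $m$ at rate at most $\delta(U+n_j)$, and decreases by $1$ at a rate between $r\delta n_j/2$ and $(r+1)\delta n_j+U\delta$;
\item[iii)] peers leave at rate at most $U+n_j+(r+1)\delta n_j$.
\end{itemize}

Let
\[
c_1=\Big(\frac{\lambda}{20(r+1)}\Big)^{1/2},\qquad c_2=\Big(\frac{128m^3\lambda}r\Big)^{1/2},\qquad\varrho=\frac{16mc_2}{c_1},\qquad c_*=4(1+\varrho).
\]
The constants $\varrho$ and $c_*$ depend only on $k$ and $r$. Assume $\lambda>c_*U$. Call a state \emph{regular} if $c_1\sqrt N\le W_1\le c_2\sqrt N$ and $W_2\le N^{1/4}$. Regular states of every large size exist.

Start from a regular state $x$ of large size $n$. Let $t=n/(4\lambda)$, and let $\sigma$ be the exit time from
\[
\cD=\big\{n/2\le N\le2n,\quad c_1\sqrt n/2\le W_1\le2c_2\sqrt n,\quad W_2\le2n^{1/4}\big\}.
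\]
On $\cD$ we have $\delta_-\le\delta\le\varrho\,\delta_-$, where $\delta_-=c_1/(4m\sqrt n)$.

\emph{Step 1: confinement.} By i), on $\cD$ the downward rate of $W_1$ is bounded. It is at most $\lambda/2$ when $W_1\le2c_1\sqrt n$, and at least $2m\lambda$ when $W_1\ge c_2\sqrt n/4$. For small fixed $\alpha>0$, put
\[
\phi_1=e^{\alpha(2c_1\sqrt n-W_1)},\qquad\phi_2=e^{\alpha(W_1-c_2\sqrt n/4)},\qquad\phi_3=e^{\alpha W_2}.
\]
By ii) and $r\ge12m$,
\[
\cL\phi_3\le\alpha\delta\phi_3\big(2m(U+n_j)-rn_j/4\big)\le\alpha m\delta\phi_3(2U-n_j).
\]
So there are $\gamma,C>0$, independent of $n$, such that on $\cD$
\[
\cL\phi_1\le-\gamma\phi_1+C,\qquad\cL\phi_2\le-\gamma\phi_2+C,\qquad\cL\phi_3\le-\gamma n^{-1/2}\phi_3+C.
\]
Dynkin's formula gives
\[
E\phi_i(X_{t\wedge\sigma})\le\phi_i(x)+Ct,\qquad E[\phi_i(X_t);\sigma>t]=O(\sqrt n).
\]
By Markov's inequality, the following two statements hold with probability $1-O(1/n)$. If $\sigma\le t$, the exit does not violate the constraints on $W_1$ and $W_2$. If $\sigma>t$, then at time $t$
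\begin{equation}\label{inner}
\tfrac32c_1\sqrt n\le W_1\le c_2\sqrt n,\qquad W_2\le n^{1/4}.
\end{equation}

\emph{Step 2: growth.} By ii), $\cL W_2\le m\delta(U-n_j)$ on $\cD$. Therefore
\[
m\delta_-\int_0^{t\wedge\sigma}n_j\,ds\le m\varrho\,\delta_-Ut+n^{1/4}+\mathcal M_{t\wedge\sigma},
\]
where $\mathcal M$ is the martingale part of $W_2$. The variance of $\mathcal M_{t\wedge\sigma}$ is $O(n^{3/4})$, so it is at most $n^{7/16}$ with probability $1-O(n^{-1/8})$. On this event the integral is at most $(\varrho U+o(1))t$.

By iii), the compensator of the number of departures before $t\wedge\sigma$ is then at most $((1+\varrho)U+o(1))t\le(1+o(1))n/16$. The corresponding martingale has variance $O(n^{5/4})$. So with probability $1-O(n^{-1/8})$, there are at most $n/12$ departures before $t\wedge\sigma$, and between $n/5$ and $n/3$ arrivals before $t$.

Together with Step 1, this shows that $\sigma>t$ and $1.1\,n\le N(X_t)\le2n$ with probability $1-O(n^{-1/8})$. By \eqref{inner}, $X_t$ is then regular, and we can repeat the argument. The failure probabilities are summable along geometrically growing sizes. From a large regular state, $N(X_t)\to\infty$ therefore has positive probability. The chain is irreducible, so it is transient.
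\end{proof}

\begin{thebibliography}{10}

\bibitem{AAD} L.~Andreis, A.~Asselah and P.~Dai Pra. Ergodicity of a system of interacting random walks with asymmetric interaction. arXiv:1702.02754, 2017.

\bibitem{BW} O.~Bilgen and A.~B. Wagner. A new stable peer-to-peer protocol with non-persistent peers. arXiv:1708.09087, 2017. Journal version in \emph{IEEE Trans. Inform. Theory} 66, 2020.

\bibitem{HZ} B.~Hajek and J.~Zhu. The missing piece syndrome in peer-to-peer communication. \emph{Stochastic Systems} 1, 2011. arXiv:1002.3493.

\bibitem{KMS} N.~Khan, M.~Moharrami and V.~Subramanian. Rarest-first with probabilistic-mode-suppression. arXiv:2211.00213, 2022.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25, 1993.

\bibitem{NRE} I.~Norros, H.~Reittu and T.~Eirola. On the stability of two-chunk file-sharing systems. \emph{Queueing Syst.} 67, 2011.

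\bibitem{OAN} B.~O\u{g}uz, V.~Anantharam and I.~Norros. Stable distributed P2P protocols based on random peer sampling. \emph{IEEE/ACM Trans. Netw.} 23, 2015.

\bibitem{RBPS} V.~Reddyvari, S.~C. Bobbili, P.~Parag and S.~Shakkottai. Mode-suppression: a simple, stable and scalable chunk-sharing algorithm for P2P networks. arXiv:1904.04191, 2019.

\bibitem{Rob} P.~Robert. \emph{Stochastic Networks and Queues}. Springer, 2003.

\bibitem{ZH} J.~Zhu and B.~Hajek. Stability of a peer-to-peer communication system. \emph{IEEE Trans. Inform. Theory} 58, 2012. arXiv:1110.2753.

\end{thebibliography}
\end{document}
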